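\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}

\title{The projective planes of Lenz--Barlotti class III.2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Moulton planes are the standard examples of projective planes of Lenz--Barlotti class III.2. We determine the structure of all planes in this class, with no assumption of finiteness, order or topology. Each is obtained from a skew field (or, in characteristic two, from a $K^2$-subspace of a field $K$) by keeping the addition and replacing the multiplication by a group law satisfying two identities. Over a commutative field we describe all such laws in terms of the Steinberg group of $\SL_2$. Using tame symbols, we then construct planes of class III.2 in every characteristic.
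\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Moulton planes}

Let $P$ be a point and $g$ a line of a projective plane. The plane is \defn{$(P,g)$-transitive} if, for each line $g' \ne g$ through $P$, the collineations with center $P$ and axis $g$ are transitive on the points of $g'$ other than $P$ and $g \cap g'$. Lenz \cite{Lenz} and Barlotti \cite{Barlotti} divided planes into classes according to the set of such pairs $(P,g)$. We say that a plane has \defn{class at least III.2} if there are a line $\ell$ and a point $R \notin \ell$ such that it is $(R,\ell)$-transitive, and $(X,XR)$-transitive for every $X \in \ell$. Such a plane is either Desarguesian or has no further transitive pairs \cite[3.1.20]{Dembowski}. In the second case it has \defn{class III.2}.

Given a set $L$ with an addition and a multiplication $\odot$, let $\Pi(L,\odot)$ be the projective completion of the geometry on $L^2$ with lines $x=w$ and $y=m \odot x+b$ (see \S \ref{s:coord}). Moulton's planes \cite{Moulton} arise from $L=\bR$ and a positive constant $c \ne 1$, by putting $a \odot b=cab$ if $a$ and $b$ are both negative, and $a \odot b=ab$ otherwise. They have class III.2. The operation $\odot$ is a group law on $L^*=L \setminus \{0\}$, and we write $x'$ for the inverse of $x$ under it. Although $\odot$ is not distributive, it agrees with the ordinary product on two kinds of triples:
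\begin{itemize}
\item[(A)] For all $a,x \in L^*$, we have $a \odot x' \odot (-a) = -ax^{-1}a$.
\item[(B)] For all $x,y \in L^*$ with $x+y \ne 0$, we have $x \odot (x+y)' \odot y = x(x+y)^{-1}y$.
\end{itemize}
We will see that these two identities account for every plane of class III.2.

\subsection{The main theorem}

Skew fields are allowed to be commutative throughout.

\begin{definition}
An \defn{admissible set} is either a skew field, or a $K^2$-subspace containing $1$ of a field $K$ of characteristic two. A \defn{Moulton law} on an admissible set $L$ is a group law $\odot$ on $L^*$, with identity $1$, that satisfies (A) and (B). We put $0 \odot x=x \odot 0=0$.
\end{definition}

For a $K^2$-subspace, the right sides of (A) and (B) are computed in $K$. They lie in $L$, since they equal $(a/x)^2x$ and $(x^2y+y^2x)/(x+y)^2$.

\begin{theorem} \label{thm:main}
A projective plane has class at least III.2 if and only if it is isomorphic to $\Pi(L,\odot)$ for a Moulton law $\odot$ on an admissible set $L$. One can choose $L$ so that, if it is a non-commutative skew field, $a \odot b$ is always a central multiple of $ab$.
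\end{theorem}

In particular, the elation groups of such a plane are abelian, and they act on $\ell$ in the classical way. All of the non-Desarguesian behavior is carried by $\odot$.

Over a commutative field $F$, the possibilities for $\odot$ are governed by algebraic $K$-theory. Let $T(F)$ be the subgroup of the Steinberg group of $\SL_2(F)$ generated by the standard lifts $h(a)$ of the diagonal matrices (see \S \ref{s:field}). It is a central extension of $F^*$ whose kernel is generated by the Steinberg symbols $h(a)h(b)h(ab)^{-1}$ \cite[\S 6]{Steinberg}.

\begin{theorem} \label{thm:field}
Moulton laws on a field $F$ correspond bijectively to normal subgroups $M$ of $T(F)$ for which the map $F^* \to T(F)/M$ given by $a \mapsto h(a)M$ is a bijection. The law is pulled back along this map. The plane has class III.2 unless $M$ is the kernel of $T(F) \to F^*$.
\end{theorem}

In these terms, Moulton's planes come from the symbol attached to the ordering of $\bR$. Valuations also give symbols, and these lead to planes of a different kind.

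\begin{theorem} \label{thm:exist}
For every prime $p$, there is a plane of class III.2 whose $(X,XR)$-elation groups have exponent $p$.
\end{theorem}

The proof of Theorem~\ref{thm:main} runs as follows. Coordinates provide a set $U$ with two group laws, an addition and a multiplication, and a collineation moving the line at infinity imposes an identity on them. Neither commutativity of addition nor any distributive law is given. We study the group $N$ of elements that do distribute over addition. In \S \ref{s:initial} we show that addition is commutative, by one argument when $N$ is trivial and by another when it is not. We then construct the true multiplication inside the ring of additive endomorphisms of $U$. This is done in \S \ref{s:first} when $N$ is central, and in \S \ref{s:second} when it is not.

\subsection{Remarks}

The following comments place the theorems in context.

(a) Planes of class III were studied by Spencer (later Yaqub) \cite{Spencer, Yaqub1} and Andr\'e \cite{Andre}. The earlier examples known to us all come from Moulton's construction over an ordered structure. The planes of Theorem~\ref{thm:exist} cannot be ordered, since the elation groups of an ordered plane are torsion-free. Complete results were available in two settings. There are no finite planes of class III.2, by L\"uneburg \cite{Luneburg} and Yaqub \cite{Yaqub2}, and the compact connected ones are Moulton's \cite{CPP}. To our knowledge the general case has been open.

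(b) The finite result follows from our theorems. A finite admissible set is a finite field $F$, and $T(F)=F^*$ for such a field \cite[\S 6, Theorem~9]{Steinberg}. Thus $M$ must be trivial.

(c) We use three published results on special Moufang sets, which are stated in Theorem~\ref{thm:moufang}. Lemmas~\ref{lem:basic}--\ref{lem:pm} are versions of standard facts from that theory \cite{DW, DS}. Proposition~\ref{prop:first} is close to the results of De~Medts and Weiss \cite{DW} and Gr\"uninger \cite{Gruninger} on abelian Hua subgroups. We give direct proofs of these. Coordinate conditions like those in \S \ref{s:coord} go back to \cite{Spencer, Andre}. The identity in Lemma~\ref{lem:trans} comes from the proof of the Cartan--Brauer--Hua theorem.

(d) We do not know whether an admissible set that is not a skew field ever carries a Moulton law. This question only affects characteristic two. We also do not treat class III.1, where the group of homologies on which our argument depends is not transitive.

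\section{Reformulation in coordinates} \label{s:coord}

A \defn{double group} is a group $(U,+)$, not necessarily commutative, together with a group law on $U^*=U \setminus \{0\}$. For a general double group we write this second law as juxtaposition, and put $0x=x0=0$. For $a,x,y \in U^*$ with $x+y \ne 0$, define
\begin{displaymath}
x \circ y = x(x+y)^{-1}y, \qquad \mu_a(x)=ax^{-1}(-a).
\end{displaymath}
An \defn{inversion} is a map $\tau \colon U^* \to U^*$ of the form $\tau(x)=px^{-1}q$ such that
\begin{equation} \label{eq:inv}
\tau(-x)=-\tau(x), \qquad \tau(x)+\tau(y)=\tau(x \circ y) \quad \text{when $x+y \ne 0$.}
\end{equation}

We attach an incidence structure $\Pi(U)$ to $U$. Its points are the pairs $(x,y) \in U^2$, the slopes $(m)$ for $m \in U$, and a point $Y$. Its lines are
\begin{displaymath}
[m,b]=\{(x,y) \mid y=mx+b\} \cup \{(m)\}, \qquad [w]=\{(x,y) \mid x=w\} \cup \{Y\},
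\end{displaymath}
and the line $\ell_{\infty}$ consisting of $Y$ and the slopes. Put $O=(0,0)$, $R=(0)$ and $\ell=[0]$. We identify $\ell$ with $U \cup \{\infty\}$. For $a \in U$ and $z \in U^*$, the maps
\begin{displaymath}
u_a(x,y)=(x,y+a), \qquad d_z(x,y)=(zx,y)
\end{displaymath}
extend to automorphisms of $\Pi(U)$, and $d_z$ sends $(m)$ to $(mz^{-1})$.

\begin{proposition} \label{prop:coord}
The planes of class at least III.2 are, up to isomorphism, the structures $\Pi(U)$ where $U$ is a double group that has an inversion. In such a double group every $\mu_a$ is an inversion.
\end{proposition}

We begin by relating inversions to automorphisms. Given $p,q \in U^*$, put $\tau(x)=px^{-1}q$. Let $g_{p,q}$ be the permutation of points and lines that fixes $R$ and $\ell$, exchanges $O$ with $Y$ and $[0,0]$ with $\ell_{\infty}$, and is otherwise given by
\begin{align*}
(x,y) &\mapsto (xy^{-1}q, \tau(y)), & (x,0) &\mapsto (px^{-1}), & (m) &\mapsto (m^{-1}q,0), \\
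[m,b] &\mapsto [p(-b)^{-1}m, \tau(b)], & [m,0] &\mapsto [m^{-1}q], & [w] &\mapsto [pw^{-1},0].
\end{align*}
Each formula applies when the element inverted in it is non-zero.

\begin{lemma} \label{lem:swap}
We have the following:
\begin{enumerate}[(a)]
\item The map $g_{p,q}$ is an automorphism of $\Pi(U)$ if and only if $\tau$ is an inversion.
\item If $\Pi(U)$ is a projective plane, then any collineation that fixes $R$, exchanges $O$ and $Y$, and commutes with every $d_z$ has the form $g_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Substituting the formulas shows that incidence and non-incidence are preserved for all $p$ and $q$, except possibly in two cases. In both, all the variables are non-zero.

The first case is that of a slope $(n)$ and a line $[m,b]$, which are incident when $n=m$. Their images are incident when $p(-b)^{-1}mn^{-1}q=-\tau(b)$. This case therefore requires exactly that $\tau(-b)=-\tau(b)$.

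The second is that of $(x,y)$ and $[m,b]$ with $y \ne b$, which are incident when $y-b=mx$. Their images are incident when $\tau(y)-\tau(b)=p(-b)^{-1}mxy^{-1}q$. This case requires exactly that $\tau(y)-\tau(b)=\tau(y \circ (-b))$. The two requirements together amount to \eqref{eq:inv}.

(b) Let the images of $(1,0)$ and $(1)$ be $(p)$ and $(q,0)$. Commuting with the $d_z$ gives the formulas for $(x,0)$ and $(m)$. Joining these points to $Y$ and $O$ respectively gives the formulas for $[w]$ and $[m,0]$. For $x,y \ne 0$, the point $(x,y)$ is the intersection of $[x]$ and $[yx^{-1},0]$, which gives its image. It follows that $[0,y]$ goes to $[0,\tau(y)]$ and $(0,y)$ to $(0,\tau(y))$. Finally, for $m,b \ne 0$, the line $[m,b]$ joins $(0,b)$ to $(m^{-1}(-b),0)$, which gives its image.
\end{proof}

\begin{lemma} \label{lem:plane}
If $U$ has an inversion then $\Pi(U)$ is a projective plane of class at least III.2.
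\end{lemma}

\begin{proof}
Let $G$ be the group generated by the $u_a$ and an automorphism $g_{p,q}$. It fixes $R$ and $\ell$, and is transitive on the points of $\ell$ and on the lines through $R$. Every point lies on a line through $R$, and so can be moved onto $\ell_{\infty}$ by $G$. A point of $\ell_{\infty}$ is visibly joined to each other point by a unique line. Dually, every line contains a point of $\ell$, and so can be moved to a line through $Y$, which meets each other line exactly once. The points $O$, $R$, $Y$ and $(1,1)$ form a quadrangle. Thus $\Pi(U)$ is a projective plane.

The $d_z$ show that it is $(R,\ell)$-transitive. The $u_a$ and their conjugates under $G$ show that it is $(X,XR)$-transitive for all $X \in \ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
One direction is Lemma~\ref{lem:plane}. For the other, take a plane of class at least III.2. Let $Z$ be the group of homologies with center $R$ and axis $\ell$. For $X \in \ell$, let $U_X$ be the group of elations with center $X$ and axis $XR$. It acts regularly on $\ell \setminus \{X\}$. The group $Z$ normalizes $U_X$ and fixes $\ell$ pointwise, so it centralizes $U_X$.

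Choose distinct points $O,Y \in \ell$. Label the points of $\ell \setminus \{Y\}$, and the lines joining them to $R$, by a group $(U,+)$, so that $O$ has label $0$ and $U_Y$ acts by the maps $y \mapsto y+a$. Label the lines through $Y$ other than $YR$ by $Z \cup \{0\}$, so that $\ell$ has label $0$ and $Z$ acts by left multiplication. Points off $YR$ now have coordinates $(x,y)$.

A line through $O$ other than $\ell$ and $OR$ is the graph of a bijection $Z \cup \{0\} \to U$ sending $0$ to $0$. Identifying the two sets by one such bijection makes $U$ a double group. The images of this line under $Z \times U_Y$ are the lines $y=mx+b$ with $m \ne 0$, and these are all the lines missing $R$ and $Y$. The plane is therefore $\Pi(U)$.

For $a \in U^*$, let $v_1,v_2 \in U_O$ satisfy $v_1(Y)=(0,-a)$ and $v_2(0,a)=Y$. Then $g_a=v_2u_av_1$ is the unique element of $U_Ou_aU_O$ that exchanges $O$ and $Y$. By Lemma~\ref{lem:swap}(b), it equals some $g_{p,q}$. To find $p$ and $q$, recall that $U_O$ fixes the points $(x,0)$ and the lines $[m,0]$. Thus $g_a(x,0)=v_2(x,a)$ lies on $[ax^{-1},0]$, and so $p=a$. Similarly, $g_a[m,0]=v_2[m,a]$ passes through $(m^{-1}(-a),0)$, and so $q=-a$. Hence
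\begin{equation} \label{eq:ga}
g_a=g_{a,-a},
\end{equation}
and $\mu_a$ is an inversion by Lemma~\ref{lem:swap}(a). This last paragraph applies to any $U$ for which $\Pi(U)$ has the transitivities found in Lemma~\ref{lem:plane}, which gives the final assertion.
\end{proof}

\section{Properties of Moulton laws} \label{s:field}

In this section juxtaposition denotes the ordinary product in a skew field. We prove the ``if'' direction of Theorem~\ref{thm:main}, followed by Theorems~\ref{thm:field} and~\ref{thm:exist}.

\begin{proposition} \label{prop:law}
Let $\odot$ be a Moulton law on an admissible set $L$. Then $\Pi(L,\odot)$ is a plane of class at least III.2. If $L$ is a skew field, the plane is Desarguesian if and only if $\odot$ is the multiplication of $L$ or its opposite.
\end{proposition}

\begin{proof}
By (A), the map $\tau(x)=x' \odot (-1)$ equals $-x^{-1}$. Since $x^{-1}+y^{-1}=y^{-1}(x+y)x^{-1}$, identity (B) shows that $\tau$ is an inversion. Now apply Lemma~\ref{lem:plane}.

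If the plane is Desarguesian then its coordinate ring $(L,+,\odot)$ is a skew field, and so $x'=-\tau(x)=x^{-1}$. By Hua's theorem \cite[Theorem~1.15]{Artin}, an additive bijection of skew fields that preserves $1$ and inverses is an isomorphism or an anti-isomorphism. We apply this to the identity map. The converse is clear.
\end{proof}

Let $F$ be a field. The Steinberg group $\St(F)$ has generators $e(t)$ and $f(t)$, for $t \in F$. The relations say that $e$ and $f$ are additive in $t$, and that
\begin{displaymath}
w(t)e(s)w(t)^{-1}=f(-s/t^2), \qquad \text{where $w(t)=e(t)f(-1/t)e(t)$ for $t \ne 0$.}
\end{displaymath}
We put $h(t)=w(t)w(1)^{-1}$, and let $T(F)$ be the subgroup generated by these elements.

\begin{lemma} \label{lem:st}
For $a,x,y \in F^*$ with $x+y \ne 0$, we have
\begin{displaymath}
h(a)h(x)^{-1}h(-a)=h(-a^2/x), \qquad h(x)h(x+y)^{-1}h(y)=h(xy/(x+y)).
\end{displaymath}
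\end{lemma}

\begin{proof}
It suffices to prove the same identities for $w$. We have $w(-t)=w(t)^{-1}$, and so $w(t)f(s)w(t)^{-1}=e(-t^2s)$. Conjugating $w(t)$ by itself gives $w(t)=f(-1/t)e(t)f(-1/t)$. It follows that $w(t)w(s)w(t)^{-1}=w(t^2/s)$, which yields the first identity.

Put $z=x+y$ and $r=xy/z$, so that $f(-1/r)=f(-1/x)f(-1/y)$. We substitute $f(-1/t)=e(-t)w(t)e(-t)$, and then $e(-z)=f(-1/z)w(-z)f(-1/z)$. This gives
\begin{align*}
e(-r)w(r)e(-r) &= e(-x)w(x)e(-z)w(y)e(-y) \\
&= e(x^2/z-x)\, w(x)w(-z)w(y)\, e(y^2/z-y).
\end{align*}
As $x^2/z-x=y^2/z-y=-r$, we obtain the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Given $M$, the law pulled back from $T(F)/M$ is a Moulton law by Lemma~\ref{lem:st}. It determines $M$, because the $h(a)$ generate $T(F)$.

Conversely, let $\odot$ be a Moulton law, and consider the plane $\Pi(F,\odot)$. The group $U_O$ is the conjugate of $U_Y$ by $g_1$, which acts on $\ell$ by $y \mapsto -1/y$. Thus $U_O$ acts on $\ell$ by the maps $y \mapsto y/(ty+1)$. Send $f(t)$ to the element of $U_O$ acting in this way, and $e(t)$ to $u_t$. Each defining relation of $\St(F)$ holds on $\ell$, and equates two elements of $U_O$ or two elements of $U_Y$. It therefore holds in the plane, and so $\St(F)$ acts on the plane.

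The element $w(a)=f(-1/a)e(a)f(-1/a)$ exchanges $O$ and $Y$, so it acts as $g_a$. By \eqref{eq:ga}, it sends $(x,0)$ to the slope $(a \odot x')$. Hence $h(a)$ acts on the non-zero slopes by $m \mapsto a \odot m$. We obtain a homomorphism $T(F) \to (F^*,\odot)$ sending $h(a)$ to $a$, and we let $M$ be its kernel. The last assertion of the theorem follows from Proposition~\ref{prop:law}.
\end{proof}

Some Moulton laws can be written down directly. An \defn{$F^*$-valued symbol} is a bimultiplicative map $\sigma \colon F^* \times F^* \to F^*$ with $\sigma(a,1-a)=1$ for $a \ne 0,1$. Such a map also satisfies $\sigma(a,-a)=1$ and $\sigma(a,b)\sigma(b,a)=1$ \cite[\S 11]{Milnor}.

\begin{proposition} \label{prop:symbol}
Let $\sigma$ be a non-trivial $F^*$-valued symbol such that $\sigma(\sigma(a,b),c)=1$ for all $a,b,c \in F^*$. Then $a \odot b=\sigma(a,b)ab$ is a Moulton law, and $\Pi(F,\odot)$ has class III.2.
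\end{proposition}

\begin{proof}
The hypothesis shows that $\odot$ is associative, with $x'=\sigma(x,x)x^{-1}$. Therefore
\begin{displaymath}
a \odot x' \odot b = \sigma(a/x,b/x) \cdot ab/x.
\end{displaymath}
The symbol here has the form $\sigma(t,-t)$ in (A) and $\sigma(t,1-t)$ in (B), so both identities hold. Proposition~\ref{prop:law} gives the class of the plane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $F$ have a discrete valuation $v$ with residue field $\bF_q$. Let $r$ be a prime such that $r^2$ divides $q-1$ and $F$ contains the $r$th roots of unity. The tame symbol $\partial(a,b) \in \bF_q^*$ is the residue of $(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}$. It is surjective and bimultiplicative, and $\partial(a,1-a)=1$ \cite[\S 11]{Milnor}.

Let $\sigma(a,b)$ be the $r$th root of unity in $F$ with residue $\partial(a,b)^{(q-1)/r}$. This is a non-trivial symbol. If $\zeta^r=1$ then $\sigma(\zeta,c)=\zeta^{v(c)(q-1)/r}=1$, and so Proposition~\ref{prop:symbol} applies. Now take $F=\bF_q(t)$, with $(q,r)=(p^2,2)$ if $p$ is odd and $(q,r)=(64,3)$ if $p=2$. The groups $U_X$ are isomorphic to $(F,+)$, and so have exponent $p$.
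\end{proof}

The same proof applies to $\bQ$ and $\bQ_p$ with $r=2$, for any prime $p \equiv 1 \pmod 4$. There $\sigma$ is the Hilbert symbol at $p$.

\section{Commutativity of addition} \label{s:initial}

From here on, $U$ is a double group with an inversion, and juxtaposition again denotes its multiplication. This section establishes the following fact.

\begin{proposition} \label{prop:abelian}
The group $(U,+)$ is abelian. Moreover, for each $a \in U^*$ we have $\mu_a=\mu_{-a}$, and the element $\epsilon_a=(-a)a^{-1}$ is central in $U^*$.
\end{proposition}

The groups $U_X$, acting on $\ell$, form a \defn{Moufang set}: each $U_X$ fixes $X$ and is regular on the remaining points, and these groups permute one another by conjugation. By \eqref{eq:ga}, the maps $\mu_a$ are the $\mu$-maps of this Moufang set. They commute with negation, which means that the Moufang set is \defn{special}. Its \defn{Hua subgroup} $H$ is generated by the products $\mu_a\mu_b$, and consists of automorphisms of $(U,+)$.

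\begin{theorem} \label{thm:moufang}
In a special Moufang set with root group $U$, the following hold:
\begin{enumerate}[(a)]
\item If $U$ contains an element of order two then $U$ has exponent two \cite{DST}.
\item The group $U$ is abelian if and only if $\mu_a^2=1$ for all $a \in U^*$ \cite{DST}.
\item If $U$ does not have exponent two then its only $H$-invariant subgroups are $0$ and $U$ \cite{SW}.
\end{enumerate}
\end{theorem}

We call a map $x \mapsto pxq$, with $p,q \in U^*$, a \defn{similarity} if it is an automorphism of $(U,+)$. Observe that $\mu_a(\pm a)=\mp a$ and $\mu_a^{-1}=\mu_{-a}$, and that
\begin{equation} \label{eq:square}
\mu_a^2(x)=\epsilon_a^{-1}\, x\, a^{-1}(-a).
\end{equation}

\begin{lemma} \label{lem:basic}
We have the following:
\begin{enumerate}[(a)]
\item The operation $\circ$ extends to a group law on $U^* \cup \{\infty\}$, isomorphic to $(U,+)$, in which the inverse of $x$ is $-x$. Every inversion $\tau$ satisfies $\tau(x+y)=\tau(x) \circ \tau(y)$.
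\item A product of two inversions is a similarity, and a product of a similarity and an inversion is an inversion. A similarity $t$ preserves $\circ$ and satisfies $t\mu_at^{-1}=\mu_{t(a)}$.
\item If $x$, $y$ and $z=x+y$ are non-zero then
\begin{equation} \label{eq:key}
x \circ y = x+\mu_x(z) = \mu_{-y}(z)+y.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first statement follows from \eqref{eq:inv} on putting $\tau(\infty)=0$. If $\tau(x)=px^{-1}q$ then
\begin{displaymath}
\tau(x) \circ \tau(y)=\tau(x)\tau(x \circ y)^{-1}\tau(y)=px^{-1}(x \circ y)y^{-1}q=\tau(x+y).
\end{displaymath}

(b) A similarity preserves sums, negatives and expressions $xy^{-1}z$. All the claims follow from this and (a).

(c) We have $x=\mu_x(-x)$, and so
\begin{displaymath}
x+\mu_x(z)=\mu_x((-x) \circ z)=\mu_x((-x)y^{-1}z)=xz^{-1}y.
\end{displaymath}
In the same way, $\mu_{-y}(z)+y=\mu_{-y}(z \circ (-y))=\mu_{-y}(zx^{-1}(-y))=xz^{-1}y$.
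\end{proof}

\begin{lemma} \label{lem:half}
If $(U,+)$ has no element of order two then $x \mapsto x+x$ is a bijection of $U$.
\end{lemma}

\begin{proof}
Define maps on $U^*$ by $\alpha(x)=x+x$ and $\beta(x)=x \circ x$. We have $\mu_x(x+x)=(-x) \circ (-x)=-\beta(x)$. Thus \eqref{eq:key} reads $\beta(x)=x-\beta(x)$, and so $\alpha\beta=1$. Conjugation by an inversion exchanges $\alpha$ and $\beta$, so $\beta\alpha=1$ as well.
\end{proof}

\begin{lemma} \label{lem:pm}
Suppose $(U,+)$ has no element of order two. If $\mu_d(a)=-a$ and $\mu_a(d)=-d$ then $d=\pm a$.
\end{lemma}

\begin{proof}
Suppose $d \ne \pm a$. By Lemma~\ref{lem:basic}(a), both $\mu_a(a+d)$ and $\mu_{-d}(a+d)$ equal $w=(-a) \circ (-d)$. By \eqref{eq:key} we have $a+w=w+d$, so $a$ is conjugate to $d$ in $(U,+)$.

The hypotheses also hold with $-d$ in place of $d$. Hence $g+d-g=-d$ for some $g \in U$. Then $g+g$ commutes with $d$, which says that $d+g-d$ and $g$ have the same double. By Lemma~\ref{lem:half}, $g$ commutes with $d$. Thus $d=-d$, a contradiction.
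\end{proof}

Let $N$ be the subgroup of those $n \in U^*$ for which $x \mapsto nx$ is additive.

\begin{lemma} \label{lem:N}
The subgroup $N$ is normal in $U^*$, and consists of exactly those $n$ for which $x \mapsto xn$ is additive. Every $\epsilon_a$ centralizes $N$.
\end{lemma}

\begin{proof}
Conjugation by $\mu_a$ carries left multiplication by $n$ to right multiplication by $(-a)^{-1}n^{-1}(-a)$. It carries right multiplication by $n$ to left multiplication by $an^{-1}a^{-1}$. It also preserves similarities. As $a$ is arbitrary, the first sentence follows. For $n \in N$, negating the equation $na=a(a^{-1}na)$ gives $n(-a)=(-a)a^{-1}na$. Thus $n\epsilon_a=\epsilon_an$.
\end{proof}

\begin{lemma} \label{lem:trivial}
If $N$ is trivial then $(U,+)$ is abelian.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:moufang}(a), we may assume that $(U,+)$ has no element of order two. If $\tau(x)=px^{-1}q$ is an inversion then $\tau\mu_p^{-1}(x)=x(-p)^{-1}q$ is additive. Hence $q=-p$ and $\tau=\mu_p$.

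Fix $a \in U^*$. We apply this observation to $\mu_a^3$, using \eqref{eq:square}. We find that $\mu_a^3=\mu_d$, where
\begin{displaymath}
d=a(-a)^{-1}a, \qquad -d=(-a)a^{-1}(-a).
\end{displaymath}
Then $\mu_d(a)=-a$, and direct substitution gives $\mu_a(d)=-d$. By Lemma~\ref{lem:pm} we have $d=\pm a$, and so $\mu_a^4=1$.

Suppose that $c=\mu_a^2$ is not the identity, and choose $x$ with $b=-x+c(x) \ne 0$. Then $c(b)=-b$, and so $c\mu_bc^{-1}=\mu_b^{-1}$. The inversion $c\mu_b$ therefore has square $1$. It equals $\mu_f$ for some $f$, and \eqref{eq:square} shows that $\epsilon=\epsilon_f$ is central in $U^*$. Also $\epsilon \ne 1$, since $f \ne -f$.

We can now write $\mu_a(x)=(\epsilon a)x^{-1}(\epsilon^{-1}(-a))$, and so $\mu_a=\mu_{\epsilon a}$ by the first paragraph. Lemma~\ref{lem:pm} gives $\epsilon a=-a$. Thus $\mu_a=\mu_{-a}$, contrary to $c \ne 1$. We conclude that $\mu_a^2=1$ for all $a$, and Theorem~\ref{thm:moufang}(b) applies.
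\end{proof}

\begin{lemma} \label{lem:commute}
For $n \in N$ and $a \in U$, we have $a+n^2a=n^2a+a$.
\end{lemma}

\begin{proof}
We may assume $n \ne 1$ and $a \ne 0$. The map $\phi(x)=-x+nx$ is injective, because $\phi(x)=\phi(w)$ implies $n(w-x)=w-x$. Put $y=\phi(a)$, which is non-zero. By \eqref{eq:square} and Lemma~\ref{lem:N}, the similarity $\mu_y^2$ commutes with $\phi$. It fixes $y$, and therefore fixes $a$. Thus $\mu_y(a)=\mu_{-y}(a)$. We compute each side.

Applying \eqref{eq:key} to $a=na+(-y)$ gives $na+\mu_{na}(a)=\mu_y(a)-y$. Since $\mu_{na}(a)=-n^2a$, we get
\begin{displaymath}
\mu_y(a)=na-n^2a-a+na.
\end{displaymath}

Applying \eqref{eq:key} to $na=a+y$ gives $a-n^{-1}a=\mu_{-y}(na)+y$. The similarity $x \mapsto nx(a^{-1}n^{-1}a)$ fixes $a$ and $na$, and so it fixes $-y$. This says that $(-y)a^{-1}$ commutes with $n$, whence $\mu_{-y}(na)=n^{-1}\mu_{-y}(a)$. Multiplying on the left by $n$, we obtain $na-a=\mu_{-y}(a)+ny$, that is,
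\begin{displaymath}
\mu_{-y}(a)=na-a-n^2a+na.
\end{displaymath}
Comparing the two displayed formulas proves the lemma.
\end{proof}

The next lemma is known \cite{DSW}; its proof is short enough to repeat.

\begin{lemma} \label{lem:auto}
Let $\alpha$ be an automorphism of a group $G$ such that each $x$ commutes with $\alpha(x)$. Then $\alpha(z)z^{-1}$ centralizes the commutator subgroup, for all $z \in G$.
\end{lemma}

\begin{proof}
Write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Applying the hypothesis to $x$, $y$ and $xy^{-1}$ gives $[x,\alpha(y)]=[\alpha(x),y]$. Replace $y$ by $yz$, and expand both sides by the rule $[x,yz]=[x,z][x,y]^z$. This gives $[\alpha(x),y]^{\alpha(z)}=[\alpha(x),y]^z$, as required.
\end{proof}

\begin{lemma} \label{lem:nontrivial}
If $N$ is non-trivial then $(U,+)$ is abelian.
\end{lemma}

\begin{proof}
We may again assume that $(U,+)$ has no element of order two. Take $n \ne 1$ in $N$.

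Suppose $n^2 \ne 1$. By Lemmas~\ref{lem:commute} and~\ref{lem:auto}, the commutator subgroup of $(U,+)$ has non-zero centralizer. Both of these subgroups are characteristic. If the commutator subgroup were non-zero, Theorem~\ref{thm:moufang}(c) would show that both equal $U$, which is absurd.

Suppose $n^2=1$. Given $x \in U$, use Lemma~\ref{lem:half} to write $-x+nx=w+w$. Multiplication by $n$ negates $-x+nx$, so $nw=-w$ by uniqueness of $w$. Hence $n(x+w)=x+w$, which forces $x=-w$ and $nx=-x$. Negation is thus an automorphism, and so $(U,+)$ is abelian.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abelian}]
Lemmas~\ref{lem:trivial} and~\ref{lem:nontrivial} show that $(U,+)$ is abelian. By Theorem~\ref{thm:moufang}(b) we have $\mu_a^2=1$, and so $\epsilon_a$ is central by \eqref{eq:square}.
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, we must identify $(U,+,1)$ with an admissible set in such a way that (A) and (B) hold. Identity (A) says that $\mu_a(x)$ equals $-ax^{-1}a$, computed in the admissible set. Identity (B) then follows from \eqref{eq:key}, since $x-x(x+y)^{-1}x=x(x+y)^{-1}y$ in any skew field. It therefore suffices to obtain (A).

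\section{The central case} \label{s:first}

Assume throughout this section that $N$ is central in $U^*$.

\begin{proposition} \label{prop:first}
One can identify $(U,+,1)$ with a field, or with a $K^2$-subspace containing $1$ of a field $K$ of characteristic two, so that $\mu_a(x)$ becomes $-a^2/x$.
\end{proposition}

Put $h_a=\mu_a\mu_1$ for $a \in U^*$, and put $h_0=0$. The $h_a$ with $a \ne 0$ generate $H$. Let $k$ be the subring of $\End(U,+)$ generated by $H$. Since $h_x\mu_1(x)=\mu_x(x)=-x$, we have
\begin{equation} \label{eq:muh}
\mu_a(x)=-h_ah_x^{-1}(x).
\end{equation}

\begin{lemma} \label{lem:hua}
The ring $k$ is commutative. For $t \in H$ and $x,y \in U$, we have
\begin{equation} \label{eq:hua}
h_{t(x)}=t^2h_x, \qquad (h_x-h_y)(x+y)=h_{x+y}(x-y).
\end{equation}
\end{lemma}

\begin{proof}
We have $h_a(x)=\epsilon_a\epsilon_1^{-1}axa$. Thus $h_{ab}^{-1}h_ah_b$ is right multiplication by a central multiple of $(ba)(ab)^{-1}$. This map is additive, so that multiple lies in $N$, and $(ba)(ab)^{-1}$ is central. It follows that $abxba=baxab$ for all $x$, and so $h_a$ and $h_b$ commute.

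Conjugation by $\mu_1$ inverts each $h_a$, and therefore inverts all of $H$. Hence $h_{t(x)}=t\mu_xt^{-1}\mu_1=t^2h_x$ for $x \ne 0$. If $x$, $y$ and $z=x+y$ are non-zero, then \eqref{eq:key} and \eqref{eq:muh} give $(h_x-h_y)h_z^{-1}(z)=x-y$. Applying $h_z$ gives the second identity. The cases in which one of $x$, $y$, $z$ vanishes are immediate.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:first} holds if $(U,+)$ does not have exponent two.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:moufang}(c), $U$ is a faithful simple module over the commutative ring $k$. Thus $k$ is a field, of characteristic not two, and $r \mapsto r(1)$ identifies $k$ with $U$. For the rest of this proof, products are taken in $k$. The second identity of \eqref{eq:hua}, applied to $(x,y)$ and to $(x,-y)$, gives
\begin{displaymath}
h_{x+y} \cdot (x-y)^2=(h_x-h_y) \cdot (x^2-y^2)=h_{x-y} \cdot (x+y)^2.
\end{displaymath}
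Choose $x$ and $y$ with $x+y=a$ and $x-y=1$. As $h_1=1$, we find $h_a=a^2$. Now \eqref{eq:muh} gives $\mu_a(x)=-a^2/x$.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:first} holds if $(U,+)$ has exponent two.
\end{lemma}

\begin{proof}
By \eqref{eq:hua}, the element $h_x+h_y+h_{x+y}$ of $k$ annihilates $x+y$. By symmetry it also annihilates $x$ and $y$. Fix $x \ne 0$. We claim that
\begin{equation} \label{eq:cong}
h_{r(x)} \equiv r^2h_x \pmod{\Ann(x)}
\end{equation}
for all $r \in k$. This is clear for $r=0$. For $t \in H$, the element $h_{r(x)+t(x)}+h_{r(x)}+h_{t(x)}$ annihilates $t(x)$, and hence $x$. Since $h_{t(x)}=t^2h_x$, the claim for $r$ implies the claim for $r+t$. Every element of $k$ is a sum of elements of $H$, so the claim follows.

If $r \notin \Ann(x)$ then $h_{r(x)}$ is a unit, and so $r$ is a unit modulo $\Ann(x)$. Thus the annihilator of every non-zero element is a maximal ideal. If two of these, say $\Ann(x)$ and $\Ann(y)$, were distinct, then $\Ann(x+y)$ would be their intersection, which is not maximal. So they all coincide, and they vanish because $k$ acts faithfully.

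It follows that $k$ is a field, that $x \mapsto h_x$ is additive, and that \eqref{eq:cong} is an equality. Let $K=k^{1/2}$, so that $K^2=k$. Then $x \mapsto \sqrt{h_x}$ is a $k$-linear embedding of $U$ in $K$ sending $1$ to $1$. Under it, \eqref{eq:muh} becomes $\mu_a(x)=a^2x^{-2}x=a^2/x$.
\end{proof}

\section{The non-central case} \label{s:second}

Assume now that $N$ is not central in $U^*$. The following proposition completes the proof of Theorem~\ref{thm:main}. We write $\bar{x}$ for the inverse of $x$ under $*$.

\begin{proposition} \label{prop:second}
There is a product $*$ on $U$ making $(U,+,*)$ a skew field with identity $1$, such that $\mu_a(x)=-a*\bar{x}*a$, and $ab$ is a central multiple of $a*b$ in this skew field.
\end{proposition}

By Proposition~\ref{prop:abelian}, the operation $\circ$ is commutative and $\mu_a=\mu_{-a}$. Reversing the multiplication of $U$ therefore changes neither $\circ$ nor the $\mu_a$, and gives another double group with an inversion. This lets us exchange left and right in the next two lemmas.

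\begin{lemma} \label{lem:diff}
Let $m \ne 1$ be in $N$, let $u \in U^*$, and put $v=(-u) \circ (um)$. Then $vm^{-1}-v=u$. Consequently, for $n \ne 1$ in $N$, the maps $x \mapsto xn-x$ and $x \mapsto nx-x$ are automorphisms of $(U,+)$.
\end{lemma}

\begin{proof}
Right multiplication by $m^{-1}$ preserves $\circ$, so Lemma~\ref{lem:basic}(a) gives
\begin{displaymath}
\mu_{-u}(-u+um)=u \circ ((-u)m^{-1})=vm^{-1}.
\end{displaymath}
Thus \eqref{eq:key} reads $v=-u+vm^{-1}$. Taking $m=n^{-1}$ shows that the additive map $x \mapsto xn-x$ is surjective, and it is clearly injective. The other map is handled by symmetry.
\end{proof}

Let $\Lambda$ be the group of automorphisms of $(U,+)$ generated by the maps $x \mapsto nx$ and $x \mapsto nx-x$, for $n \ne 1$ in $N$. Define $\Gamma$ in the same way using right multiplications. The groups $\Lambda$ and $\Gamma$ commute with each other.

\begin{lemma} \label{lem:trans}
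Both $\Lambda$ and $\Gamma$ are transitive on $U^*$.
\end{lemma}

\begin{proof}
It is enough to treat $\Gamma$. Let $C$ be the centralizer of $N$, which is a proper subgroup of $U^*$, and write $n^x=x^{-1}nx$. Suppose $Cx \ne Cy$. Choose $n \in N$ with $n^x \ne n^y$, and put $z=x-y$. Then
\begin{displaymath}
xn^x-yn^y=nx-ny=nz=zn^z=xn^z-yn^z,
\end{displaymath}
and so
\begin{displaymath}
xn^x-xn^z=yn^y-yn^z.
\end{displaymath}
This element is non-zero, since otherwise $n^x=n^z=n^y$. The left side thus lies in the orbit $\Gamma x$ and the right side in $\Gamma y$, so these orbits agree. If $Cx=Cy$, we compare both $x$ and $y$ with an element of another coset.
\end{proof}

\begin{lemma} \label{lem:skew}
There is a product $*$ making $(U,+,*)$ a skew field with identity $1$, such that $n*x=nx$ and $x*n=xn$ for all $n \in N$ and $x \in U$. Its multiplicative group is generated by the elements $n$ and $n-1$, for $n \ne 1$ in $N$.
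\end{lemma}

\begin{proof}
Let $E$ be the ring of endomorphisms of $(U,+)$ that commute with $\Gamma$. Since $\Gamma$ is transitive on $U^*$, the ring $E$ is a skew field, and evaluation at $1$ is injective on it. Since $E$ contains the transitive group $\Lambda$, evaluation at $1$ is bijective and $E^*=\Lambda$.

Let $\lambda_x \in E$ be the element with $\lambda_x(1)=x$, and put $x*y=\lambda_x(y)$. Then $(U,+,*)$ is isomorphic to $E$. For $n \in N$, the map $\lambda_n$ is left multiplication by $n$, and $x*n=\lambda_x(1)n=xn$ because $\lambda_x$ commutes with $\Gamma$. The last statement follows from $E^*=\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
For $x \in U^*$ and $n \in N$, we have $x*n=xn=(xnx^{-1})*x$. Thus conjugation by $x$ has the same effect on $N$ for both products. It follows that $ab$ and $a*b$ induce the same automorphism of $N$. Their ratio in the skew field therefore commutes with $N$, and is central by Lemma~\ref{lem:skew}.

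Fix $a \in U^*$, and consider the elements $s \in U^*$ such that
\begin{equation} \label{eq:final}
\mu_a(s*x)=\mu_a(x)*\bar{a}*\bar{s}*a \qquad \text{for all $x \in U^*$.}
\end{equation}
They form a subgroup under $*$. Let $n \ne 1$ be in $N$, and put $m=a^{-1}n^{-1}a$ and $u=\mu_a(x)$. Since $\mu_a(x)=\epsilon_aax^{-1}a$, we have $\mu_a(nx)=um$. Thus \eqref{eq:final} holds for $s=n$. Next, we have
\begin{displaymath}
\mu_a(-x+nx)=(-u) \circ (um),
\end{displaymath}
and by Lemma~\ref{lem:diff} this element $v$ satisfies $v*(m^{-1}-1)=u$. As $m^{-1}-1=\bar{a}*(n-1)*a$, we see that \eqref{eq:final} holds for $s=n-1$.

By Lemma~\ref{lem:skew}, it therefore holds for all $s$. Taking $x=a$ gives $\mu_a(s*a)=-\bar{s}*a$. With $y=s*a$, this is $\mu_a(y)=-a*\bar{y}*a$.
\end{proof}

\begin{thebibliography}{DSW}

\bibitem[An]{Andre} J. Andr\'e. \"Uber projektive Ebenen vom Lenz-Barlotti-Typ III 2. \emph{Math. Z.} 84 (1964), 316--328.

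\bibitem[Ar]{Artin} E. Artin. \emph{Geometric Algebra}. Interscience, 1957.

\bibitem[Ba]{Barlotti} A. Barlotti. Le possibili configurazioni del sistema delle coppie punto-retta $(A,a)$ per cui un piano grafico risulta $(A,a)$-transitivo. \emph{Boll. Un. Mat. Ital.} (3) 12 (1957), 212--226.

\bibitem[CPP]{CPP} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen, M. Stroppel. \emph{Compact Projective Planes}. De Gruyter, 1995.

\bibitem[De]{Dembowski} P. Dembowski. \emph{Finite Geometries}. Springer, 1968.

\bibitem[DS]{DS} T. De Medts, Y. Segev. Identities in Moufang sets. \emph{Trans. Amer. Math. Soc.} 360 (2008), 5831--5852.

\bibitem[DST]{DST} T. De Medts, Y. Segev, K. Tent. Special Moufang sets, their root groups and their $\mu$-maps. \emph{Proc. Lond. Math. Soc.} (3) 96 (2008), 767--791.

\bibitem[DSW]{DSW} M. Deaconescu, G. Silberberg, G. L. Walls. On commuting automorphisms of groups. \emph{Arch. Math.} 79 (2002), 423--429.

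\bibitem[DW]{DW} T. De Medts, R. M. Weiss. Moufang sets and Jordan division algebras. \emph{Math. Ann.} 335 (2006), 415--433.

\bibitem[Gr]{Gruninger} M. Gr\"uninger. Special Moufang sets with abelian Hua subgroup. \emph{J. Algebra} 323 (2010), 1797--1801.

\bibitem[Le]{Lenz} H. Lenz. Kleiner Desarguesscher Satz und Dualit\"at in projektiven Ebenen. \emph{Jber. Deutsch. Math.-Verein.} 57 (1954), 20--31.

\bibitem[L\"u]{Luneburg} H. L\"uneburg. Zur Frage der Existenz von endlichen projektiven Ebenen vom Lenz-Barlotti-Typ III-2. \emph{J. Reine Angew. Math.} 220 (1965), 63--67.

\bibitem[Mi]{Milnor} J. Milnor. \emph{Introduction to Algebraic $K$-Theory}. Princeton University Press, 1971.

\bibitem[Mo]{Moulton} F. R. Moulton. A simple non-Desarguesian plane geometry. \emph{Trans. Amer. Math. Soc.} 3 (1902), 192--195.

\bibitem[Sp]{Spencer} J. C. D. Spencer. On the Lenz-Barlotti classification of projective planes. \emph{Quart. J. Math. Oxford} (2) 11 (1960), 241--257.

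\bibitem[St]{Steinberg} R. Steinberg. \emph{Lectures on Chevalley Groups}. Yale University, 1968.

\bibitem[SW]{SW} Y. Segev, R. M. Weiss. On the action of the Hua subgroups in special Moufang sets. \emph{Math. Proc. Cambridge Philos. Soc.} 144 (2008), 77--84.

\bibitem[Y1]{Yaqub1} J. C. D. S. Yaqub. On projective planes of class III. \emph{Arch. Math.} 12 (1961), 146--150.

\bibitem[Y2]{Yaqub2} J. C. D. S. Yaqub. The non-existence of finite projective planes of Lenz-Barlotti class III.2. \emph{Arch. Math.} 18 (1967), 308--312.

\end{thebibliography}

\end{document}
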